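\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ALG}{\textnormal{\textsc{alg}}}
\newcommand{\OPT}{\textnormal{\textsc{opt}}}
\newcommand{\MST}{\textnormal{\textsc{mst}}}
\newcommand{\Chain}{\textnormal{Chain}}
\newcommand{\Explore}{\textnormal{\textsc{Explore}}}
\newcommand{\Update}{\textnormal{\textsc{Update}}}
\newcommand{\hw}{\widehat w}
\newcommand{\hM}{\widehat M}
\newcommand{\nset}{n_{\mathrm{set}}}
\newcommand{\nret}{n_{\mathrm{ret}}}
\newcommand{\njoin}{n_{\mathrm{join}}}
\DeclareMathOperator{\nul}{null}

\title{A 1336-Competitive Algorithm for Online Graph Exploration}
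\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online graph exploration asks for a short tour of a weighted graph whose edges become known only when one of their endpoints is visited.
Klimm and Baligács recently lowered the competitive ratio from $O(\log n)$ to $O(\log n/\log\log n)$. Baligács, Coester, and Zbysiński then obtained a constant, which their estimates put at $72\,576$.
We give a deterministic algorithm with competitive ratio $1336$ and a randomized one with expected ratio $964$. Neither needs to know the number of vertices or the range of the weights.
The algorithm keeps the two-ended paths of Baligács, Coester, and Zbysiński, and amortizes the travel along them.
The main new tool is a lightness theorem. Suppose the weights are powers of two, and the edges of each weight $W$ in a set $F$ remain a forest however we contract vertex sets of diameter below $\gamma W$, measured along lighter edges. For $\gamma>9$, the weight of $F$ is then at most $(\gamma+2)/(\gamma-9)$ times that of a minimum spanning tree. This factor is $1+O(1/\gamma)$, and $1+1/\gamma$ is necessary.
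\end{abstract}

\section{Introduction}\label{sec:intro}

An agent is placed at a vertex $s$ of a connected weighted graph that it has never seen. On arriving at a vertex, it is shown the incident edges, their weights, and the names of their other endpoints. It has to walk through all vertices and come back to $s$. Its walk is measured against $\OPT$, the length of a shortest such walk. Kalyanasundaram and Pruhs~\cite{KP} posed this problem in 1994 and asked whether the ratio can be bounded by a constant.

The difficulty lies in the heavy edges that lead to unvisited vertices. Such an edge may be the only way into a new part of the graph, or it may end at a vertex that light edges would have reached anyway. Crossing it early risks wasting its weight, and postponing it means walking back later. Nearest neighbour~\cite{RSL} and hierarchical depth-first search~\cite{MMS} both lose a factor $\Theta(\log n)$ on $n$-vertex graphs. Klimm~\cite{Klimm} and, independently, Baligács~\cite{Bsub} reduced the loss to $O(\log n/\log\log n)$ by widening the weight classes of hierarchical depth-first search.

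Baligács, Coester, and Zbysiński~\cite{BCZ} answered the question of Kalyanasundaram and Pruhs with a constant-competitive algorithm. Their main theorem does not name the constant. Multiplying the factors in their analysis gives $72\,576$, while the best lower bound is~$4$~\cite{Blb}. What remains is to find the right constant.

\subsection{Results and techniques}\label{sec:results}

We give a deterministic algorithm, $\Chain$, whose cost is at most $1336$ times the weight of a minimum spanning tree (Theorem~\ref{thm:main}). Shifting the weight classes at random lowers the factor to $964$ in expectation (Theorem~\ref{thm:random}). These bounds are still far from $4$, and we do not determine the optimal ratio.

Like that of~\cite{BCZ}, our analysis has three factors, which Table~\ref{tab:ratios} compares. Weights are rounded up to powers of two. The cost of the walk is then charged to a few sets of well-separated edges. Finally, each of these sets is compared with a minimum spanning tree.

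\begin{table}[tb]
\caption{The competitive ratio and its factors. The first row combines Observation~5, Lemmas~3, 6, and~8, and Theorem~9 of~\cite{BCZ} for the smallest admissible parameters, $\alpha=64$ and $\delta=323$.}\label{tab:ratios}
\centering\small
\begin{tabular}{lcccr}
\toprule
Algorithm & Rounding & Charging & Lightness & Ratio\\
\midrule
Baligács, Coester, and Zbysiński~\cite{BCZ} & $2$ & $648\cdot7$ & $8$ & $72\,576$\\
Deterministic [Thm.~\ref{thm:main}] & $2$ & $334$ & $2$ & $1336$\\
Randomized [Thm.~\ref{thm:random}] & $1/\ln2$ & $334$ & $2$ & $964$\\
\bottomrule
\end{tabular}
\end{table}

The design of the algorithm comes from~\cite{BCZ}. An edge is crossed only when the surroundings of its visited endpoint have been explored along lighter edges. Nearby edges of one class are grouped, and the groups are arranged in paths on which only the two ends are active. Two paths are joined when their latest edges arrive close to each other. We also take from~\cite{BCZ} the two-colouring argument in Lemma~\ref{lem:counts}, and the idea of proving lightness by exchanging edges of a tree one class at a time.

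Our changes to the algorithm concern the paths and the travel. A group is removed only when it is at an end, so paths never split. A group that has crossed an edge waits until the surroundings of the far endpoint are explored. The agent has no fixed search radius, and a single trip may follow many links of a path, but each link is charged only once. As a result the cost can be charged to two edge sets with small coefficients (Lemma~\ref{lem:cost}).

These two sets have a property that we call $\gamma$-acyclicity (Definition~\ref{def:acyclic}). It excludes all cycles that alternate between edges of one class and short paths of lighter edges. Theorem~\ref{thm:light} bounds the weight of such a set. We start from a spanning tree that contains as much of the set as possible, so that only the remaining edges restrict the exchanges. We prune long branches before making any exchange, and we integrate the gain over all lengths of removable paths. This gives a lightness factor of $2$ at $\gamma=20$, where~\cite[Theorem~9]{BCZ} gives $8$ at $\gamma=64$ under a different separation condition. The smaller $\gamma$ also shortens every trip of the agent.

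\subsection{Related work}\label{sec:related}

Postponing an edge while a lighter one is nearby goes back to the ShortCut algorithm~\cite{KP} and its reformulation Blocking~\cite{MMS}. Blocking is $16$-competitive on planar graphs and constant-competitive on graphs of bounded genus~\cite{MMS}. Baligács, Disser, Heinrich, and Schweitzer~\cite{BDHS} extended this to graphs with an excluded minor through a connection to light spanners. Arguments that proceed class by class with a decreasing potential are also central to the theory of such spanners; see Le and Solomon~\cite{LS}.

The deterministic lower bound was raised to $10/3$ by Birx, Disser, Hopp, and Karousatou~\cite{BDHK} and to $4$ by Baligács~\cite{Blb}. The optimal deterministic ratio is $2$ on unweighted graphs and $(1+\sqrt3)/2$ on cycles~\cite{MMO}. On cycles, randomization is known to help~\cite{BHV}. Random shifts of geometric classes are a standard device, and Klimm~\cite{Klimm} applied them to exploration.

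\section{Model and preliminaries}\label{sec:model}

Let $G=(V,E)$ be a finite connected undirected graph with weights $w\colon E\to\mathbb R_{>0}$ and start vertex~$s$. We write $S$ for the current set of visited vertices. The agent knows the endpoints and weights of all edges that meet $S$. A \emph{boundary edge} $(u,y)$ has its \emph{tail} $u$ in $S$ and its \emph{head} $y$ outside $S$. When the agent crosses it, it becomes a \emph{discovery edge} and keeps its tail and head. Every vertex other than $s$ is the head of exactly one discovery edge.

The length of the agent's closed walk is $\ALG$, and the weight of a minimum spanning tree is $\MST$. Since a tour connects all vertices, $\MST\le\OPT$. An algorithm is \emph{$\rho$-competitive} if $\ALG\le\rho\cdot\OPT$ on all instances. For a randomized algorithm, the instance is fixed before the random choices, and $\ALG$ is replaced by its expectation.

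\begin{definition}\label{def:class}
Fix a parameter $\gamma>9$.
\begin{enumerate}
\item[(a)] An edge $e$ has \emph{class} $m(e)=\lceil\log_2w(e)\rceil$ and \emph{rounded weight} $\hw(e)=2^{m(e)}$. We write $\hM$ for the minimum rounded weight of a spanning tree. For $F\subseteq E$, the set $F_m$ consists of the class-$m$ edges of $F$.
\item[(b)] Let $d_m$ be the distance, with respect to $w$, in the subgraph formed by the edges of class less than~$m$. Two vertices $u,v$ are \emph{$m$-close} if $d_m(u,v)<\gamma2^m$.
\item[(c)] A vertex $v$ is \emph{$m$-clear} once all vertices that are $m$-close to $v$, including $v$, have been visited.
\end{enumerate}
\end{definition}

We have $w\le\hw<2w$, and hence $\hM\le2\,\MST$. Closeness refers to the whole graph, but the agent can test it wherever the algorithm needs it. The next lemma is proved in Appendix~\ref{app:structure}.

\begin{lemma}\label{lem:clear}
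For every integer $m$, the following statements hold.
\begin{enumerate}
\item[(a)] The agent can decide whether a visited vertex $v$ is $m$-clear. If so, it knows every vertex $u$ that is $m$-close to $v$, and $G[S]$ contains a path of length $d_m(u,v)$ between them.
\item[(b)] An $m$-clear vertex stays $m$-clear. If $v$ becomes $m$-clear at the first visit to $z$, then $z$ is $m$-close to $v$.
\item[(c)] If no boundary edge has class less than $m$, then all visited vertices are $m$-clear.
\end{enumerate}
\end{lemma}

The following property connects the algorithm to the minimum spanning tree.

\begin{definition}\label{def:acyclic}
A set $F\subseteq E$ is \emph{$\gamma$-acyclic} if the following holds for every $m$ and every partition of $V$ into sets of pairwise $m$-close vertices. After each set is contracted to a single vertex, the edges of $F_m$ form a forest. Loops and pairs of parallel edges count as cycles.
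\end{definition}

The \emph{nullity} $\nul(H)$ of a multigraph or edge set $H$ is the least number of edges whose deletion leaves a forest. It does not decrease when edges are added. It is unchanged by subdividing an edge, by contracting an edge that is not a loop, and by deleting an edge that lies on no cycle. Identifying two vertices increases it by at most one.

\section{The algorithm}\label{sec:algorithm}

The algorithm $\Chain_\gamma$ keeps a separate data structure for each class $m$. We describe one of them, and write \emph{close} and \emph{clear} for $m$-close and $m$-clear.

Certain clear vertices are designated as \emph{sites}. A class-$m$ boundary edge \emph{belongs to} a site $c$ if its tail is close to $c$. An edge may belong to several sites. All vertices close to $c$ are already visited when $c$ is created, so the set of edges belonging to $c$ can only shrink afterwards.

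The sites that have not been removed are arranged in disjoint sequences, called \emph{chains}. Two consecutive sites of a chain form a \emph{link}. The first and last sites are the \emph{ends} of the chain, and a chain with one site has one end. Each end holds at most one \emph{pending} discovery edge, and other sites hold none. An end without a pending edge is \emph{free}.

The agent reaches new vertices through two kinds of \emph{moves}. In both, $e$ is a class-$m$ boundary edge with a clear tail.
\begin{itemize}
\item The \emph{opening move} for $e$ is available if $e$ belongs to no site created so far. It makes the tail of $e$ a new site, which forms a chain by itself. The edge $e$ becomes pending at this site and is crossed. We call $e$ an \emph{opening edge}.
\item The \emph{continuing move} for $(c,e)$ is available if $c$ is a free end and $e$ belongs to $c$. The edge $e$ becomes pending at $c$ and is crossed.
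\end{itemize}

After every first visit, the agent runs $\Update$ (Algorithm~\ref{alg:update}). This procedure involves no travel, and its tests can be carried out by Lemma~\ref{lem:clear}(a). It terminates because each rule reduces the number of chains, pending edges, or sites and increases none of them.

\begin{algorithm}[tb]
\small
\caption{$\Update$}\label{alg:update}
In every class, apply the following rules until none of them applies.\;
\smallskip
\textbf{Join.} Let $e$ and $f$ be pending at ends $c$ and $c'$ of different chains. If their heads are close and the head of $e$ is clear, concatenate the chains by a link between $c$ and $c'$. Each of $c,c'$ that is no longer an end gives up its pending edge, which is then \emph{retired}.\;
\smallskip
\textbf{Settle.} If $e$ is pending at $c$, its head is clear, and Join does not apply to $e$, then $e$ is \emph{settled} and $c$ becomes free.\;
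\smallskip
\textbf{Remove.} If no boundary edge belongs to a free end $c$, remove $c$ from its chain.\;
\end{algorithm}

\begin{algorithm}[tb]
\small
\caption{$\Explore(z)$}\label{alg:explore}
\KwIn{The current vertex $z$, just visited for the first time.}
$\Update$\;
\While{some available move has trigger $z$}{
  choose such a move, and let $e=(u,y)$ be its edge\;
  walk from $z$ to $u$ along a shortest path in $G[S]$\;
  perform the move, crossing $e$\;
  $\Explore(y)$\;
  retrace $e$ and the path back to $z$\;
}
\end{algorithm}

A move can become available only at the first visit to some vertex $z$ or during the call to $\Update$ that follows. We call this period the \emph{step of $z$}. The \emph{trigger} of an available move is the vertex in whose step the move most recently became available. The agent performs each move as an excursion from its trigger (Algorithm~\ref{alg:explore}).

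The whole algorithm is the call $\Explore(s)$. Choices among moves or rules are made in any fixed manner, for instance by vertex names. Appendix~\ref{app:structure} proves that nothing is left unexplored.

\begin{lemma}\label{lem:correct}
The algorithm visits all vertices and ends at $s$. At that time, every discovery edge has been settled or retired.
\end{lemma}

\section{Analysis of the deterministic algorithm}\label{sec:analysis}

Fix a run and a class $m$. Let $O_m$ be the set of opening edges of this class, and let $n_0$ be the number of them that take part in no join. Let $\nset$, $\nret$, and $\njoin$ count the settled edges, the retired edges, and the joins of this class.

\begin{lemma}\label{lem:counts}
We have $\nret\le|O_m|$ and $\njoin\le|O_m|$. Moreover, there is a set $A_m$ of settled edges, no two of which have close heads, such that $\nset\le2|A_m|-n_0$.
\end{lemma}
\begin{proof}
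An opening move adds one chain and one end. A join reduces the number of chains by one, and reduces the number of ends by the number of edges it retires. No other operation increases either number. This proves the first two bounds.

Say that two settled edges \emph{conflict} if their heads are close. Suppose that $e$ and $f$ conflict and that $e$ is settled first. At that moment the head of $e$ is clear, so the head of $f$ has been visited and $f$ is pending. Since Join does not apply to $e$, the edge $f$ is pending at the other end of the same chain. Hence $e$ conflicts with at most one edge settled after it. Colouring the settled edges greedily in reverse order of settlement therefore uses two colours and gives conflicting edges different colours.

If an opening edge takes part in no join, it is eventually settled, and its site forms a chain by itself until then. By the previous paragraph, it conflicts with no edge. Let $A_m$ consist of these $n_0$ edges and the larger colour class of the other settled edges. Then $|A_m|\ge n_0+(\nset-n_0)/2$.
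\end{proof}

Put $A=\bigcup_mA_m$ and $O=\bigcup_mO_m$.

\begin{lemma}\label{lem:acyclic}
The sets $A$ and $O$ are $\gamma$-acyclic.
\end{lemma}
\begin{proof}
Fix $m$ and a partition as in Definition~\ref{def:acyclic}. Consider a cycle of class-$m$ discovery edges in the contracted graph, and let $e=(u,y)$ be the edge of this cycle that was crossed last. At the part containing $y$, the cycle continues with an endpoint $v$ of an edge $f$. For a loop, $f=e$ and $v=u$.

Suppose that $v$ is the tail of $f$. Then $v$ was clear before $f$ was crossed. Since $y$ is close to $v$, it was visited before $e$ was crossed, a contradiction. Thus $f\ne e$, and $v$ is the head of $f$. No two edges of $A_m$ have close heads, so the cycle does not lie in $A_m$.

The cycle has equally many edges and parts, and it passes through the part of $y$ by two heads. It must therefore pass through some other part by two tails. No two edges of $O_m$ have close tails, because the later one would belong to the site created by the earlier one. So the cycle does not lie in $O_m$ either.
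\end{proof}

\subsection{Accounting of costs}

A \emph{trip} is the walk from the trigger of a move to the head of its edge. Every trip is walked twice, and the agent does not travel otherwise.

\begin{lemma}\label{lem:cost}
The cost of the run satisfies $\ALG\le2(6\gamma+4)\,\hw(A)+2(2\gamma+3)\,\hw(O)$.
\end{lemma}
\begin{proof}
Fix a class $m$ and measure all lengths in units of $2^m$. For a class-$m$ discovery edge $e$, let $h(e)$ be the $d_m$-distance from its tail to the site at which it was pending. Then $h(e)<\gamma$, and $h(e)=0$ if $e$ is an opening edge. By Lemma~\ref{lem:clear}(a), all walks used below lie in $G[S]$.

\emph{Prices.} Give each settled edge $e$ the price $\gamma+1+h(e)$. No pending edge has a clear head at the end of a step. So if $e$ is settled in the step of $z$, its head became clear in that step and is close to~$z$. The price therefore bounds the distance from $z$ to the site of $e$.

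Give the link created by joining $e$ and $f$ the price $\gamma+2+h(e)+h(f)$. This bounds the distance between its two sites, by way of the two edges and a path between their heads.

An \emph{activation} of a site is an event at which it becomes a free end. It is caused either by settling an edge or by removing the neighbour across a link, and it inherits the price of that edge or link. Each edge and each link causes at most one activation, and every price is at least $\gamma+1$. An activated site remains a free end until it is removed or a move is performed at it, since a free end takes part in no join.

\emph{Charging a trip.} Consider a performed move with edge $(u,y)$ and trigger $z$. If the move became available because $u$ became clear, then the trip has length at most $\gamma+1$ by Lemma~\ref{lem:clear}(b). This covers all opening moves.

Otherwise the move is a continuing move at a site $c_0$ that was activated in the step of $z$. If this activation was caused by the removal of a neighbour, call that neighbour $c_1$. If $c_1$ was in turn activated in this step by the removal of a neighbour, call that neighbour $c_2$, and so on. The sequence stops at a site $c_t$, with $t\ge0$, for which one of the following holds.
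\begin{enumerate}
\item[(i)] The site $c_t$ was activated in the step of $z$ by settling an edge.
\item[(ii)] We have $t\ge1$, and $c_t$ was a free end throughout the step until its removal. It survived the previous call to $\Update$, so it lost its last boundary edge at the visit to $z$. That edge has head $z$, so the distance from $z$ to $c_t$ is at most $\gamma+1$.
\end{enumerate}
In both cases, the price of the latest activation of $c_t$ bounds the distance from $z$ to $c_t$. For $i<t$, the price of the latest activation of $c_i$ bounds the distance from $c_{i+1}$ to $c_i$. From $c_0$, the agent reaches $y$ within distance $\gamma+1$. Hence the trip has length at most $\gamma+1$ plus the prices of the latest activations of $c_0,\dots,c_t$.

No activation is charged by two trips. Indeed, an activation is followed by a single move at its site or by the removal of the site. In the second case, the removal causes at most one further activation. Following these events forwards identifies the only move that can charge it.

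\emph{Summing the prices.} The total price is $(\gamma+1)\nset+(\gamma+2)\njoin$ plus $\nset+2\njoin$ terms of the form $h(e)$. Each of these terms is at most $\gamma$, and it vanishes if $e$ is an opening edge.

An opening edge that takes part in no join is settled and supplies one vanishing term. Any other opening edge is still pending after its first join, because its site formed a chain by itself. It is later settled or retired in a second join, so it supplies two vanishing terms. There are thus at least $2|O_m|-n_0$ vanishing terms.

The class has $\nset+\nret$ trips by Lemma~\ref{lem:correct}. Their total length is at most
\begin{align*}
&(\gamma+1)(\nset+\nret)+(2\gamma+1)\nset+(3\gamma+2)\njoin-\gamma(2|O_m|-n_0)\\
&\qquad=(3\gamma+2)\nset+(\gamma+1)\nret+(3\gamma+2)\njoin-2\gamma|O_m|+\gamma n_0\\
&\qquad\le(6\gamma+4)|A_m|+(2\gamma+3)|O_m|,
\end{align*}
where the last line uses Lemma~\ref{lem:counts}. Multiplying by $2\cdot2^m$ and summing over $m$ proves the claim.
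\end{proof}

\subsection{The competitive ratio}

The remaining ingredient concerns graphs only and is proved in Section~\ref{sec:light}.

\begin{theorem}\label{thm:light}
For $\gamma>9$, every $\gamma$-acyclic set $F\subseteq E$ satisfies
\[
\hw(F)\le\frac{\gamma+2}{\gamma-9}\,\hM.
\]
\end{theorem}

Our main result follows.

\begin{theorem}\label{thm:main}
On every instance, $\Chain_{20}$ satisfies
\[
\ALG\le668\,\hM\le1336\,\MST\le1336\,\OPT.
\]
\end{theorem}
\begin{proof}
For $\gamma=20$, Lemma~\ref{lem:cost} gives $\ALG\le248\,\hw(A)+86\,\hw(O)$. By Lemma~\ref{lem:acyclic} and Theorem~\ref{thm:light}, both $\hw(A)$ and $\hw(O)$ are at most $2\hM$. It remains to use $\hM\le2\,\MST$ and $\MST\le\OPT$.
\end{proof}

\section{The weight of acyclic sets}\label{sec:light}

Fix a $\gamma$-acyclic set $F$ and put
\[
\tau=\frac{2(\gamma+2)}{11}>2,\qquad\lambda=\frac{3\tau}{4}-1>0,\qquad\text{so that}\qquad4\tau+2\lambda=\gamma.
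\]
For $\gamma=20$, these values are $\tau=4$ and $\lambda=2$.

Let $T^0$ be the spanning tree found by Kruskal's algorithm for the rounded weights, with the edges of $F$ examined first within each class. Then $w(T^0)\le\hw(T^0)=\hM$. Put $P=F\setminus T^0$. We write $P_{<m}$, $P_{\le m}$, $P_{>m}$, and $P_{\ge m}$ for the edges of $P$ in the indicated classes. Since $\hw(F\cap T^0)\le\hM$, it suffices to bound $\hw(P)$.

The choice of $T^0$ has the following consequence:
\begin{equation}\label{eq:cycles}
\text{every edge on a cycle of $T^0\cup P_{\le m}$ has class less than $m$ or lies in $F_m$.}
\end{equation}
Indeed, when Kruskal's algorithm rejects an edge of $P_{\le m}$, it has examined only edges of these two kinds. So~\eqref{eq:cycles} holds for the fundamental cycles of $T^0\cup P_{\le m}$ with respect to $T^0$. Every other cycle is a symmetric difference of fundamental cycles.

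We process the classes in increasing order and maintain a tree through the endpoints of the edges of $P$ that are still to come. Each edge of the current class shortens the tree, while each heavier edge can obstruct this by a bounded amount. The empty graph counts as a tree of weight zero.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $T\subseteq T^0\cup P_{<m}$ be a tree containing all endpoints of $P_{\ge m}$. Then there is a tree $T'\subseteq T^0\cup P_{\le m}$ containing all endpoints of $P_{>m}$ such that
\[
w(T')\le w(T)-2^m\Bigl(\lambda|P_m|-\frac\tau4|P_{>m}|\Bigr).
\]
\end{lemma}
\begin{proof}
We measure lengths in units of $2^m$.

\emph{Pruning.} For $K\subseteq P_m$, let $T(K)$ be the smallest subtree of $T$ containing the endpoints of $K\cup P_{>m}$. Start with $K=P_m$. As long as some $e\in K$ satisfies $w(T(K))-w(T(K\setminus\{e\}))\ge\lambda$, delete it from $K$. For the final set, put $k=|K|$ and replace $T$ by $T(K)$. This saves at least $\lambda(|P_m|-k)$. If $k=0$, we are done. Otherwise it remains to save $\lambda k-\frac\tau4|P_{>m}|$.

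\emph{Segments.} For each edge of $K\cup P_{>m}$ and each of its two endpoints, attach a new leaf to that endpoint by an auxiliary edge of length zero. The resulting tree has exactly $N=2k+2|P_{>m}|$ leaves. Cut it into paths, called \emph{segments}, at the vertices of degree at least three. A segment that contains a leaf is a \emph{stem}, and the others are \emph{inner} segments.

A tree with $N$ leaves has at most $N$ inner segments. Their union is a subtree $T^\circ$ to which all stems are attached. If there is no inner segment, we let $T^\circ$ be the unique vertex of degree at least three, or an arbitrary vertex of $T$ when $N=2$.

Call a stem a \emph{$K$-stem} if it contains a leaf created for an edge $e\in K$. No edge of this stem lies in $T(K\setminus\{e\})$. Since the pruning has stopped, every $K$-stem has length less than $\lambda$.

Form a multigraph $\Gamma$ with one edge for each segment, weighted by its length. For each $e\in K$, add an edge of weight $1\ge w(e)$ between the two leaves created for $e$. Then $\Gamma$ is connected, its total weight is $w(T)+k$, and $\nul(\Gamma)=k$. Let $\Gamma_t$ consist of the edges of $\Gamma$ of weight at most $t$. Let $I_t$ be the set of edges of $T$ that lie in inner segments of length at most $t$.

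\emph{Short segments close few cycles.} We claim that for all $t\ge1$,
\begin{equation}\label{eq:nullity}
\nul(\Gamma_t)\le\frac{w(I_t)}{2\tau}.
\end{equation}
Let $B$ be the set of edges of $T$ in $K$-stems. The other stems lie on no cycle of $\Gamma$, so $\nul(\Gamma_t)\le\nul(I_t\cup B\cup K)$. By~\eqref{eq:cycles}, the latter nullity is that of $L\cup F'$, where $L$ consists of the edges of $I_t\cup B$ of class less than $m$, and $F'=(I_t\cup B\cup K)\cap F_m$. As $L$ is a forest, this equals the nullity of $F'$ after the components of $L$ are contracted.

We partition each component $Q$ of $L$ into at most $1+w(Q\cap I_t)/(2\tau)$ sets of pairwise $m$-close vertices. If $Q$ does not meet $T^\circ$, it lies within one $K$-stem and has diameter less than $\lambda$, so one set suffices. Otherwise $Q^\circ=Q\cap T^\circ$ is a tree with edges in $I_t$. Every vertex of $Q$ is at distance less than $\lambda$ from $Q^\circ$ within $Q$.

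Walk around $Q^\circ$ in depth-first order, and label each of its vertices by the distance walked until its first occurrence. The labels lie in $[0,2w(Q^\circ)]$. Group the vertices by the integer part of their label divided by $4\tau$. This gives at most $1+w(Q^\circ)/(2\tau)$ groups, each of diameter less than $4\tau$. Add every other vertex of $Q$ to the group of its nearest vertex in $Q^\circ$. Each group now has diameter less than $4\tau+2\lambda=\gamma$ within $Q$, as required.

Complete these groups by singletons to a partition of $V$. Since $F$ is $\gamma$-acyclic, $F'$ is a forest after the groups are contracted. Passing from the groups to the components of $L$ takes at most $w(I_t)/(2\tau)$ identifications of two vertices. This proves~\eqref{eq:nullity}.

\emph{The gain.} Run Kruskal's algorithm on $\Gamma$. It rejects $k$ edges, of which exactly $\nul(\Gamma_t)$ have weight at most $t$. For $t<1$, the graph $\Gamma_t$ consists of segments only and is a forest. The rejected edges therefore have total weight
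\[
\int_0^\infty\bigl(k-\nul(\Gamma_t)\bigr)\,dt\ \ge\ k+\int_1^\tau\bigl(k-\nul(\Gamma_t)\bigr)\,dt.
\]
Expand the accepted segments into paths and identify each new leaf with the vertex it was attached to. This gives a connected subgraph of $T\cup K$ containing all endpoints of $P_{>m}$. Let $T'$ be a spanning tree of it. By~\eqref{eq:nullity},
\[
w(T)-w(T')\ge(\tau-1)k-\frac1{2\tau}\int_1^\tau w(I_t)\,dt.
\]
An inner segment of length $\ell$ contributes at most $\max\{0,\ell(\tau-\ell)\}\le\tau^2/4$ to the last integral. Hence
\[
w(T)-w(T')\ge(\tau-1)k-\frac{\tau N}{8}=\lambda k-\frac\tau4|P_{>m}|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
We may assume that $P$ is nonempty. Starting from $T^0$, apply Lemma~\ref{lem:exchange} for every integer $m$ from the smallest to the largest class in $P$. The last tree has nonnegative weight, so
\[
\hM\ge w(T^0)\ge\lambda\,\hw(P)-\frac\tau4\sum_m2^m|P_{>m}|.
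\]
An edge of class $j$ contributes at most $\sum_{m<j}2^m=2^j$ to the sum, which is therefore at most $\hw(P)$. Since $\lambda-\tau/4=(\gamma-9)/11$, we obtain $\hw(P)\le11\hM/(\gamma-9)$. Adding $\hw(F\cap T^0)\le\hM$ completes the proof.
\end{proof}

The factor in Theorem~\ref{thm:light} cannot be replaced by any number below $1+1/\gamma$. Take a path of $\lceil\gamma2^m\rceil$ unit edges, with $m\ge1$, and join its ends by an edge of weight $2^m$. The set of all edges is $\gamma$-acyclic. Its weight divided by $\hM$ tends to $1+1/\gamma$ as $m\to\infty$.

\section{Randomizing the weight classes}\label{sec:random}

The factor $2$ for rounding is paid in full only when the tree edges lie just above powers of two. As in~\cite{Klimm}, a random offset averages this loss. Draw $\xi$ uniformly from $[0,1)$ before the exploration, and run $\Chain_{20}$ on the weights $2^{-\xi}w$.

\begin{theorem}\label{thm:random}
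On every instance, the randomized algorithm satisfies
\[
\mathbb E[\ALG]\le\frac{668}{\ln2}\,\MST\le964\,\OPT.
\]
\end{theorem}
\begin{proof}
Let $T$ be a minimum spanning tree for $w$. Apply the first inequality of Theorem~\ref{thm:main} to the scaled weights, bound their $\hM$ by the rounded weight of $T$, and multiply by $2^\xi$. This gives
\[
\ALG\le668\sum_{e\in T}2^{\lceil\log_2w(e)-\xi\rceil+\xi}.
\]
The term for $e$ equals $2^\zeta w(e)$, where $\zeta$ is the fractional part of $\xi-\log_2w(e)$. As $\zeta$ is uniform on $[0,1)$, the term has expectation $w(e)\int_0^12^\zeta\,d\zeta=w(e)/\ln2$. Finally, $668/\ln2<964$.
\end{proof}

\section{Open problems}\label{sec:open}

The optimal deterministic competitive ratio lies between $4$ and $1336$. Is it equal to $4$? We could neither prove nor refute this. Theorem~\ref{thm:light} says nothing for $\gamma\le9$, and a good bound in that range would lower our constant further. It would not come close to $4$, however, because Lemma~\ref{lem:cost} charges each edge many times its weight even for small $\gamma$. It also remains open whether randomization lowers the optimal ratio on general graphs.

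\appendix
\section{Proofs of the structural lemmas}\label{app:structure}

\begin{proof}[Proof of Lemma~\ref{lem:clear}]
Let $v$ be visited, and consider the paths from $v$ that have length less than $\gamma2^m$ and use only edges of class less than $m$. Their vertices are exactly those $m$-close to $v$. If one of these paths contains an unvisited vertex, its prefix up to the first such vertex ends in a boundary edge, and the agent knows this prefix. So $v$ is $m$-clear exactly when the agent knows no such prefix. In that case, all these paths lie in $G[S]$. This proves (a).

If no boundary edge has class less than $m$, no such prefix exists, which proves (c). For (b), the set of vertices $m$-close to $v$ is fixed, and $v$ becomes $m$-clear when the last of them is visited.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
Every move visits a new vertex, so the algorithm terminates, and each call $\Explore(z)$ ends at $z$. A move can acquire the trigger $z$ only before the while-loop of $\Explore(z)$ begins. That loop runs as long as some available move has trigger $z$. Hence no move is available when $\Explore(s)$ returns.

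Suppose that a boundary edge remains, and let $m$ be the smallest class of such an edge. By Lemma~\ref{lem:clear}(c), every visited vertex is $m$-clear. Since the last call to $\Update$ ran to completion, no class-$m$ edge is pending, and some boundary edge belongs to each end of each class-$m$ chain.

If there is such a chain, a continuing move is available. Otherwise all class-$m$ sites have been removed. No boundary edge belongs to a removed site, so an opening move is available. Both cases are contradictions. Thus no boundary edge remains, and $S=V$ because $G$ is connected.

In the last call to $\Update$, every vertex is clear in every class, so no edge stays pending.
\end{proof}

\end{document}
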